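\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\newcommand{\ku}{\Bbbk}
\newcommand{\coh}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\toba}{\mathscr{B}}
\newcommand{\ot}{\otimes}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bosonizations by arbitrary Hopf algebras]{Finite generation of the cohomology of bosonizations by arbitrary Hopf algebras}
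\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any finite-dimensional Hopf algebra with finitely generated cohomology. Let $R$ be a $K$-module algebra with an equivariant deformation sequence whose base is central in a braided sense. We prove that $R\rtimes K$ has finitely generated cohomology if the base is connected graded, or if the characteristic is zero or exceeds the dimension of the base. Earlier results required $K$ to be semisimple, cocommutative, or to have a deformation sequence itself. We also show that the equivariant formality statement used in the cocommutative case fails in every positive characteristic, already for graded bases. In its place we prove a descent theorem for Noetherianity of equivariant cohomology. We apply the results to bosonizations of Nichols algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The context}
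Fix an algebraically closed field $\ku$ of characteristic $p\ge 0$. A finite-dimensional augmented algebra $R$ has \emph{fgc} if $\coh(R,\ku)=\Ext_R(\ku,\ku)$ is a finitely generated algebra and $\coh(R,M)=\Ext_R(\ku,M)$ is a finitely generated module over it for every finite-dimensional $M$. Etingof and Ostrik \cite{EO} conjectured that finite-dimensional Hopf algebras, and more generally finite tensor categories, have fgc. The cocommutative case is the theorem of Friedlander and Suslin \cite{FS}. An inductive approach to the conjecture leads to the following problem.

\begin{question}[\cite{AN}; {\cite[Question 1.1]{AJ+}}]\label{q:main}
Suppose that a finite-dimensional Hopf algebra $K$ and a finite-dimensional Hopf algebra $R$ in $\yd K$ both have fgc. Must $R\#K$ have fgc?
\end{question}

The answer is yes if $K$ is a semisimple group algebra or the dual of a group algebra \cite{AAPW,AN}. Building on work of Negron and Pevtsova \cite{N,NP}, Andruskiewitsch, Jaklitsch, Nguyen, Oswald, Plavnik, Shepler and Wang \cite{AJ+} studied the case where $R$ has a deformation sequence $Z\hookrightarrow Q\twoheadrightarrow R$. They treat three situations:
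\begin{enumerate}[label=\rm(\alph*)]
\item $K$ is semisimple \cite[Theorem 3.8]{AJ+};
\item $K$ is cocommutative and acts on the sequence \cite[Theorem 4.11]{AJ+}, but see Remark \ref{rem:gap};
\item $K$ has a deformation sequence of Hopf algebras and acts on the sequence of $R$, trivially on $Z$ \cite[Theorem 5.9]{AJ+}.
\end{enumerate}
Each of these restricts the structure of $K$. An induction, however, only supplies the information that $K$ has fgc. In this paper that is all we assume about $K$. The assumption is necessary, by \cite[Theorem 3.2.1]{AAPW}.

\subsection{The main results and terminology}
We use the following notions. The first two are from \cite{AJ+}.
\begin{itemize}[label=$\circ$]
\item A \emph{deformation sequence} $Z\hookrightarrow Q\twoheadrightarrow R$ consists of an augmented algebra $Q$ of finite global dimension, a smooth affine central subalgebra $Z$ over which $Q$ is finite and flat, and the quotient $R=Q/QZ^+$. We call $Z$ the \emph{base}.
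\item It is \emph{$K$-equivariant} if it is a sequence of augmented $K$-module algebras.
\item It is \emph{$K$-central} if, in addition, the flip $Z\ot Q\to Q\ot Z$ is $K$-linear.
\end{itemize}
The last condition is automatic in situations (b) and (c). It also holds for a sequence in $\yd K$ whose braiding $c_{Z,Q}$ is the flip.

\begin{theorem}\label{thm:main}
Let $K$ be a finite-dimensional Hopf algebra with fgc, and let $Z\hookrightarrow Q\twoheadrightarrow R$ be a $K$-central deformation sequence. Then $R\rtimes K$ has fgc in each of the following cases:
\begin{enumerate}[label=\rm(\roman*)]
\item $p=0$, or $p>\dim Z$, or $Z^+\to Z^+/(Z^+)^2$ has a $K$-linear section;
\item $Z$ is connected graded, with $K$-stable homogeneous components.
\end{enumerate}
\end{theorem}

Part (i) is Theorem \ref{thm:formal}. Part (ii) is a special case of Theorem \ref{thm:triangular}, which allows all \emph{triangular} bases.

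We first reduce the theorem to a statement about a finite group scheme acting on the dg algebra $\ku\ot^{\rm L}_Z\ku$. In case (i) this dg algebra is equivariantly formal, and invariant theory completes the proof. In case (ii) it need not be formal, as we show in Proposition \ref{prop:nonformal}.

Our main tool for (ii) is Theorem \ref{thm:descent}. It says that Noetherianity of equivariant cohomology passes to a dg algebra $B$ from the algebra obtained by killing cycles of degree one in $B$, in the sense of Tate \cite{T}. The proof produces cohomology classes by making an additive polynomial lie in the kernel of a connecting map. This device is modeled on the transgression argument of Wilkerson \cite{W} for connected graded cocommutative Hopf algebras.

We do not settle Question \ref{q:main} in general. Among $K$-central sequences, our methods leave open the non-triangular bases with $0<p\le\dim Z$.

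\subsection{Applications}
In Section \ref{sec:app} we answer Question \ref{q:main}, for every $K$, when $R$ is one of the following:
\begin{itemize}[label=$\diamond$]
\item a Nichols algebra with a graded deformation sequence in $\yd K$ such that $c_{Z,Q}$ is the flip;
\item the restricted Jordan plane, with any realization;
\item a Nichols algebra of diagonal type realized by YD-pairs, including the types other than Cartan;
\item a commutative connected graded Hopf algebra whose braiding is the flip.
\end{itemize}
Since the conclusion for $R\#K$ is the same as the hypothesis on $K$, these results can be iterated.

\subsection{Notations and conventions}
Throughout, $K$ is a finite-dimensional Hopf algebra. For a finite group scheme $G$, we denote its group algebra by $\ku G$ and abbreviate $B\rtimes\ku G$ to $B\rtimes G$. Augmentation ideals carry the superscript $+$.

Our dg algebras are augmented and lie in homological degrees $\ge0$. For a dg module $M$ over $B$, we compute $\coh(B,M)=\Ext_B(\ku,M)$ in the derived category. It is a right $\coh(B,\ku)$-module under composition. For graded rings and modules, \emph{Noetherian} refers to graded right submodules.

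A finite-dimensional augmented algebra $R$ has \emph{Noetherian cohomology} if $\coh(R,M)$ is Noetherian over $\coh(R,\ku)$ for all finite-dimensional $M$. This implies fgc, because a Noetherian connected graded algebra is finitely generated.

\section{Preliminaries}

\subsection{A criterion for fgc}
We start with a spectral sequence argument of a standard kind, cf.\ \cite[Lemma 1.6]{FS} and \cite{NWW}.

\begin{lemma}\label{lem:criterion}
Assume that $K$ has fgc. Let $R$ be a finite-dimensional augmented $K$-module algebra, and let $C\to\coh(R\rtimes K,\ku)$ be a map of graded algebras with $C$ Noetherian. Suppose that $\coh(R,M)$ is finitely generated over $C$, acting by restriction, for every finite-dimensional $R$-module $M$. Then $R\rtimes K$ has Noetherian cohomology.
\end{lemma}

\begin{proof}
Let $M$ be a finite-dimensional $(R\rtimes K)$-module and $P\to\ku$ a projective resolution over $R\rtimes K$. Then $\Hom_R(P,M)$ is a complex of $K$-modules. Its hypercohomology spectral sequence is the Lyndon--Hochschild--Serre spectral sequence
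\[
E_2=\coh(K,\coh(R,M))\Longrightarrow\coh(R\rtimes K,M),
\]
see \cite[Appendix]{NWW}. Elements of $C$ are represented by chain maps on $P$, so they act $K$-linearly on $\Hom_R(P,M)$. Thus the spectral sequence is one of modules over $C'=\coh^{\rm even}(K,\ku)\ot C$, compatibly with the actions of both factors on the abutment. The ring $C'$ is Noetherian by the Hilbert basis theorem.

Filter $\coh(R,M)$ by the powers of the radical of $K$. This filtration is finite and $C$-stable. Each layer has the form $\bigoplus_L L\ot N_L$, where $L$ runs over the simple $K$-modules and $N_L$ is a finitely generated $C$-module. Since $K$ has fgc, $\coh(K,L\ot N_L)=\coh(K,L)\ot N_L$ is finitely generated over $C'$. The long exact sequences show that $E_2$ is Noetherian over $C'$, and hence so is its subquotient $E_\infty$.

If $N$ is a graded submodule of the abutment, then $\operatorname{gr}N$ is a $C'$-submodule of $E_\infty$. The filtration is finite in each degree, so lifts of a finite set of generators of $\operatorname{gr}N$ generate $N$.
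\end{proof}

\subsection{Actions through a semisimple quotient}
The criterion already extends situation (a) of the introduction.

\begin{prop}\label{prop:ss}
Assume that $K$ has fgc. Let $R$ be a finite-dimensional augmented $K$-module algebra with Noetherian cohomology. If the action factors through a semisimple quotient Hopf algebra $\overline K$, then $R\rtimes K$ has Noetherian cohomology.
\end{prop}

\begin{proof}
Put $C=\coh(R\rtimes\overline K,\ku)$. For a finite-dimensional $(R\rtimes\overline K)$-module $M$ we have $\coh(R\rtimes\overline K,M)=\coh(R,M)^{\overline K}$, compatibly with products. If $N$ is a $C$-submodule of this space, the normalized integral of $\overline K$ projects $N\cdot\coh(R,\ku)$ onto $N$. Hence $\coh(R\rtimes\overline K,M)$ is Noetherian over $C$.

In particular $C$ is Noetherian. Taking $M$ coinduced from a finite-dimensional $R$-module $M'$, we see that $\coh(R,M')$ is finitely generated over $C$. Now apply Lemma \ref{lem:criterion} to the inflation $C\to\coh(R\rtimes K,\ku)$.
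\end{proof}

\subsection{Killing cycles}\label{subsec:tate}
Let $G$ be a finite group scheme and $W$ a finite-dimensional $G$-module. Let $\Lambda(W)$ be the exterior algebra on $W$ in homological degree $1$. Let $\Gamma(W)$ be the divided power algebra on $W$ in homological degree $2$. Its graded dual is $\Sym(W^*)$, with $W^*$ in cohomological degree $2$.

The Koszul complex $\Lambda(W)\ot\Gamma(W)$, with $d\gamma_m(w)=w\,\gamma_{m-1}(w)$, is a dg $G$-algebra and a semifree resolution of $\ku$ over $\Lambda(W)$. The algebra $\Sym(W^*)$ acts on it by contraction. This action is $G$-equivariant and identifies $\Sym(W^*)$ with $\coh(\Lambda(W),\ku)$.

Now let $B$ be a \emph{strictly commutative} dg $G$-algebra, that is, a graded-commutative one in which odd elements square to zero. If $W\subset B_1$ is a finite-dimensional $G$-submodule consisting of cycles, then $B$ is an algebra over $\Lambda(W)$. Following \cite{T}, we form the dg $G$-algebra
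\[
B\langle W\rangle=B\ot_{\Lambda(W)}\bigl(\Lambda(W)\ot\Gamma(W)\bigr).
\]
As a graded algebra it is $B\ot\Gamma(W)$.

\section{Central deformation sequences}

In this section $Z\hookrightarrow Q\twoheadrightarrow R$ is a $K$-central deformation sequence, and $\Omega=Z^+/(Z^+)^2$.

\subsection{Reduction to the base}

\begin{lemma}\label{lem:cocomm}
The action of $K$ on $Z$ factors through a quotient Hopf algebra $\ku G$, where $G$ is a finite group scheme.
\end{lemma}

\begin{proof}
Let $I$ be the annihilator of $T=\bigoplus_{m\ge0}Z^{\ot m}$. Then $K/I\ot K/I$ acts faithfully on $T\ot T$. It follows that $I$ is a bi-ideal, hence a Hopf ideal because $\dim K<\infty$. The flip of $Z\ot Z$ is $K$-linear, so the flip of $T\ot T$ is $K$-linear too. Therefore $K/I$ is cocommutative.
\end{proof}

Fix such a $G$. Let $B(Z)=\bigoplus_{m\ge0}(Z^+)^{\ot m}$ be the reduced bar construction. With the shuffle product it is a strictly commutative dg $G$-algebra, and it represents $\ku\ot_Z^{\rm L}\ku$; see \cite[Chapter X]{Mac}.

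Since $Z$ is regular at $Z^+$, the homology algebra of $B(Z)$ is $\Tor^Z(\ku,\ku)=\Lambda(\Omega)$. Hence every linear section of $Z^+\to\Omega$ extends to a quasi-isomorphism of dg algebras
\begin{equation}\label{eq:section}
\Lambda(\Omega)\longrightarrow B(Z).
\end{equation}
This map is equivariant if the section is. In any case it shows that $\coh(B(Z),\ku)\cong\Sym(\Omega^*)$ is Noetherian.

The next result is an equivariant form of the construction of cohomology operators from a deformation, cf.\ \cite{AS,NP,N}.

\begin{prop}\label{prop:reduction}
Assume that $K$ has fgc. Suppose that there is a map of graded algebras $C\to\coh(B(Z)\rtimes G,\ku)$ such that $C$ is Noetherian and $\coh(B(Z),\ku)$ is a finitely generated $C$-module. Then $R\rtimes K$ has Noetherian cohomology.
\end{prop}

\begin{proof}
Write $B=B(Z)$. Give the graded algebra $\mathcal K=Q\ot B$ the bar differential
\[
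d(q[z_1|\cdots|z_m])=qz_1[z_2|\cdots|z_m]+\sum_{i=1}^{m-1}(-1)^iq[z_1|\cdots|z_iz_{i+1}|\cdots|z_m].
\]
As $Z$ is central in $Q$, this is a dg algebra. Let $K$ act diagonally. The differential is $K$-linear because it multiplies adjacent factors. The product is $K$-linear because it is built from the product of $Q$ and the flips on $Z\ot Q$ and $Z\ot Z$. We thus have maps of augmented dg $K$-module algebras
\[
R\longleftarrow\mathcal K\longrightarrow\mathcal K/\mathcal KQ^+=B.
\]
The left one is a quasi-isomorphism, since $\mathcal K$ computes $\Tor^Z(Q,\ku)$ and $Q$ is flat over $Z$. Restriction of scalars therefore gives algebra maps
\begin{align*}
\coh(B\rtimes G,\ku)&\to\coh(\mathcal K\rtimes K,\ku)\cong\coh(R\rtimes K,\ku),\\
\coh(B,\ku)&\to\coh(\mathcal K,\ku)\cong\coh(R,\ku),
\end{align*}
which are compatible with forgetting the actions of $G$ and $K$.

Let $M$ be a finite-dimensional $R$-module and put $N=\RHom_{\mathcal K}(B,M)$. Adjunction gives an isomorphism $\coh(R,M)\cong\coh(B,N)$ of $\coh(B,\ku)$-modules. As $\mathcal K$ consists of free right $Q$-modules, we have $B\simeq\mathcal K\ot^{\rm L}_Q\ku$, and so $N\simeq\RHom_Q(\ku,M)$ as a complex. The algebra $Q$ is Noetherian of finite global dimension, so $N$ has finite-dimensional total cohomology.

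Since $B_0=\ku$, truncation builds $N$ from finitely many shifts of $\ku$. Hence $\coh(B,N)$ is finitely generated over the Noetherian ring $\coh(B,\ku)$, and therefore over $C$. Lemma \ref{lem:criterion} now applies.
\end{proof}

\subsection{Formal bases}

\begin{theorem}\label{thm:formal}
Assume that $K$ has fgc. If $p=0$, or $p>\dim Z$, or $Z^+\to\Omega$ has a $K$-linear section, then $R\rtimes K$ has Noetherian cohomology.
\end{theorem}

\begin{proof}
A $K$-linear section makes \eqref{eq:section} equivariant. Such a section exists if $p=0$, since $\ku G$ is then semisimple. If $p>\dim Z$, define an equivariant map $B(Z)\to\Lambda(\Omega)$ by
\[
[z_1|\cdots|z_m]\longmapsto\frac1{m!}\,\bar z_1\wedge\cdots\wedge\bar z_m\qquad(m\le\dim\Omega),
\]
and by zero for larger $m$. It kills boundaries, because $\overline{z_iz_{i+1}}=0$. It is multiplicative, because there are $\binom{m+m'}{m}$ shuffles of type $(m,m')$. It is left inverse to \eqref{eq:section}, hence a quasi-isomorphism.

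In all cases we may therefore replace $B(Z)$ by $\Lambda(\Omega)$ when checking the hypothesis of Proposition \ref{prop:reduction}. Put $S=\Sym(\Omega^*)$. The invariants $S^G$ act on the Koszul resolution by $(\Lambda(\Omega)\rtimes G)$-linear chain maps. This gives an algebra map $S^G\to\coh(\Lambda(\Omega)\rtimes G,\ku)$ lifting the inclusion $S^G\subset S$. Finally, $S^G$ is affine and $S$ is finite over it \cite[Section 4.2]{Mo}. So we can take $C=S^G$.
\end{proof}

\subsection{A base that is not formal}
The denominators in the last proof reflect a real obstruction. It is related to the failure of the Hochschild--Kostant--Rosenberg decomposition in characteristic $p$, found in \cite{ABM}.

\begin{prop}\label{prop:nonformal}
Let $p>0$. Let the cyclic group $G=\langle g\rangle$ of order $p$ act on $Z=\ku[x_1,\dots,x_p,z]$ by
\[
g(x_i)=x_{i+1}\quad(i\bmod p),\qquad g(z)=z+x_1\cdots x_p.
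\]
Then $\ku\ot_Z^{\rm L}\ku$ and $\Lambda(\Omega)$ are not isomorphic in the derived category of $\ku G$-modules.
\end{prop}

\begin{proof}
We compare Tate hypercohomology in degree $0$. Recall that it vanishes on free modules, and is one-dimensional on every shift of a nonfree indecomposable $\ku G$-module.

We have $\Omega=X\oplus\ku\bar z$ with $X\cong\ku G$. The module $\Lambda^jX$ is free for $0<j<p$ and trivial for $j=0,p$. Hence $\dim\widehat{\coh}{}^0(G,\Lambda(\Omega))=4$.

Give each $x_i$ weight $1$ and $z$ weight $p$. Then $G$ preserves weights, and $B(Z)$ is the direct sum of its weight components, which are bounded complexes. Those of weight greater than $2p$ are acyclic. In each weight other than $p$ the homology lies in a single degree. These weights contribute dimension $2$ in total, coming from weights $0$ and $2p$.

The components $Z_j$ with $0<j<p$ are free, so in weight $p$ every term of the bar complex other than $Z_p$ is free. Moreover $Z_p$ is the sum of a free module and the indecomposable module spanned by $z$ and $x_1\cdots x_p$. So weight $p$ contributes at most $1$, and $\dim\widehat{\coh}{}^0(G,B(Z))\le3$.
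\end{proof}

\begin{remark}\label{rem:gap}
Completing $Z$ does not change $\ku\ot^{\rm L}_Z\ku$. Thus \cite[Lemma 3.1(2)]{N}, in the numbering of the arXiv version, needs an additional hypothesis, and so does its restatement \cite[Lemma 4.7(ii)]{AJ+}. That lemma enters the proofs of the main theorem of \cite{N} and of \cite[Theorem 4.11]{AJ+}. We have no counterexample to either theorem, and we use neither. The base in Proposition \ref{prop:nonformal} is graded, so Theorem \ref{thm:triangular} covers it.
\end{remark}

\section{Descent of Noetherianity}\label{sec:descent}

In this section $p>0$ and $G$ is a finite group scheme.

\begin{definition}
A dg $G$-algebra $B$ is \emph{$G$-Noetherian} if $\coh(B\rtimes G,M)$ is Noetherian over $\coh(B\rtimes G,\ku)$ for every finite-dimensional $G$-module $M$. Here $B$ acts on $M$ through its augmentation.
\end{definition}

This property is invariant under equivariant quasi-isomorphisms. The theorem of \cite{FS} says that $\ku$ is $G$-Noetherian.

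\begin{theorem}\label{thm:descent}
Let $B$ be a strictly commutative dg $G$-algebra and $W\subset B_1$ a finite-dimensional $G$-submodule of cycles. If $B\langle W\rangle$ is $G$-Noetherian, then so is $B$.
\end{theorem}

We shall write the cohomology of $B\rtimes G$ as that of $B\langle W\rangle\rtimes G$ with coefficients in a polynomial algebra, and then build up the coefficients one variable at a time.

\subsection{Cohomology with coefficients}
Put $\Gamma=\Gamma(W)$, $A=B\langle W\rangle\rtimes G$ and $\mathcal H=\Gamma\rtimes G$. Then $\mathcal H$ is a graded Hopf algebra concentrated in even degrees, with $\Delta\gamma_m(w)=\sum_i\gamma_i(w)\ot\gamma_{m-i}(w)$. The formula
\[
\delta(b\,\gamma\,t)=b\,\gamma_{(1)}t_{(1)}\ot\gamma_{(2)}t_{(2)},\qquad b\in B,\ \gamma\in\Gamma,\ t\in\ku G,
\]
defines a coaction $\delta\colon A\to A\ot\mathcal H$. It is multiplicative because $\ku G$ is cocommutative and acts on $\Gamma$ compatibly with the coproduct. It is a chain map by the formula for $d\gamma_m(w)$.

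By a \emph{coefficient module} we mean a graded $\mathcal H$-module that lies in even degrees and is bounded below in cohomological degree. If $N$ is a dg $A$-module and $M$ is a coefficient module, then $N\ot M$ is a dg $A$-module through $\delta$. This operation is exact and associative. We regard $M$ as the dg $A$-module $\ku\ot M$ and set
\[
h(M)=\coh(A,M).
\]
The functor $h$ has long exact sequences. It also has natural associative products
\[
h(M)\ot h(M')\to h(M\ot M'),\qquad a\cdot a'=(a\ot\mathrm{id}_{M'})\circ a'.
\]
So if $D$ is an algebra in coefficient modules, then $h(D)$ is a graded ring, and $h$ takes equivariant right $D$-modules to right $h(D)$-modules. The connecting maps are $h(D)$-linear, by naturality and the exactness of $-\ot D$. Since $A$ lies in cohomological degrees $\le0$,
\begin{equation}\label{eq:vanishing}
h^i(M)=0\quad\text{if $M$ lies in cohomological degrees $>i$.}
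\end{equation}

Let $S=\Sym(W^*)$, with $W^*$ in cohomological degree $2$. The affine group scheme $\mathbb H=W\rtimes G$ acts on $S$, the vector group $W$ acting by translations. This makes $S$ an algebra in coefficient modules. Explicitly, $\gamma_m(w)f$ is the coefficient of $s^m$ in $f(-+sw)$.

\begin{lemma}\label{lem:shapiro}
For every finite-dimensional $G$-module $M$, there is an isomorphism $h(M\ot S)\cong\coh(B\rtimes G,M)$. These isomorphisms are compatible with products.
\end{lemma}

\begin{proof}
Evaluation at $0$ is a $(B\rtimes G)$-linear map $M\ot S\to M$. Its adjoint
\[
M\ot S\longrightarrow\Hom_{B\rtimes G}(A,M)=\Hom_\ku(\Gamma,M)
\]
is bijective in each degree, since $S$ is the graded dual of $\Gamma$. The filtration by degree in $\Gamma$ shows that $A$ is semifree over $B\rtimes G$. The isomorphism now follows from adjunction. It is given by restriction to $B\rtimes G$ followed by evaluation at $0$, and both operations respect products.
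\end{proof}

\subsection{Good coefficient algebras}
A \emph{coefficient algebra} is a commutative algebra $D$, graded in nonnegative even cohomological degrees, with a rational action of $\mathbb H$ by algebra automorphisms that makes it a coefficient module. We call $D$ \emph{good} if $h(M\ot D)$ is Noetherian over $h(D)$ for every finite-dimensional coefficient module $M$.

\begin{lemma}\label{lem:finite}
Let $D\subset D'$ be coefficient algebras.
\begin{enumerate}[label=\rm(\roman*)]
\item Suppose that $D'$ has a finite filtration by equivariant $D$-submodules with layers $M_j\ot D$, where each $M_j$ is finite-dimensional. If $D$ is good, so is $D'$.
\item Suppose that there is an equivariant $D$-linear retraction $\tau\colon D'\to D$. If $D'$ is good, so is $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the long exact sequences, $h(M\ot D')$ is Noetherian over $h(D)$. Hence it is Noetherian over $h(D')$.

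(ii) For $a\in h(M\ot D)$ and $e\in h(D')$ we have $\tau_*(a\cdot e)=a\cdot\tau_*(e)$. So every submodule $N\subset h(M\ot D)$ satisfies $N=\tau_*(N\cdot h(D'))$, and the ascending chain condition descends.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:step}
Let $D\subset D'=D[v]$ be coefficient algebras, where $v$ is a polynomial variable of positive degree. Suppose that the coaction of $\mathcal O(\mathbb H)$ sends $v$ to $v\ot1+c$ with $c\in D\ot\mathcal O(\mathbb H)$. If $D$ is good, so is $D'$.
\end{lemma}

\begin{proof}
Let $F_m\subset D'$ consist of the polynomials of degree at most $m$ in $v$, with $F_{-1}=0$. It is an equivariant $D$-submodule, and $F_m/F_{m-1}=v^mD$ is a shift of $D$. For a finite-dimensional coefficient module $M$ we get exact sequences
\begin{equation}\label{eq:symbol}
h(M\ot F_{m-1})\longrightarrow h(M\ot F_m)\xrightarrow{\ \sigma_m\ }h(M\ot D).
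\end{equation}
Naturality of products gives $\sigma_{m+m'}(a\cdot a')=\sigma_m(a)\cdot\sigma_{m'}(a')$ for $a\in h(M\ot F_m)$ and $a'\in h(F_{m'})$. By \eqref{eq:vanishing}, applied to $M\ot D'/F_m$, every element of $h(M\ot D')$ comes from some $h(M\ot F_m)$.

\smallskip
\emph{Step 1: there are $q\ge1$ and a homogeneous $x\in h(F_q)$ with $\sigma_q(x)=1$.}
The ring $D'\ot\mathcal O(\mathbb H)$ is commutative of characteristic $p$. So the coaction sends $v^{p^j}$ to $v^{p^j}\ot1+c^{p^j}$. Consequently
\[
P_r=D\oplus vD\oplus v^pD\oplus\cdots\oplus v^{p^r}D
\]
is an equivariant $D$-submodule of $F_{p^r}$, and $P_r/D$ is free on the \emph{invariant} elements $v^{p^j}$. Thus $h(P_r/D)$ is the free $h(D)$-module on these elements.

Let $\partial\colon h(P_r/D)\to h(D)$ be the connecting map. The classes $y_j=\partial(v^{p^j})$ do not depend on $r\ge j$. Since $h(D)$ is Noetherian, for some $r$ we have
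\[
y_r=\sum_{j<r}y_j\,e_j
\]
with homogeneous $e_j\in h(D)$. Then $v^{p^r}-\sum_{j<r}v^{p^j}e_j$ lies in $\ker\partial$, so it lifts to $h(P_r)$. Take $q=p^r$, and let $x$ be the image of such a lift in $h(F_q)$.

\smallskip
\emph{Step 2: the Hilbert basis argument.}
Let $N\subset h(M\ot D')$ be a graded $h(D')$-submodule. Let $N_m$ be its preimage in $h(M\ot F_m)$ and put $L_m=\sigma_m(N_m)$. Each $L_m$ is a submodule of the Noetherian $h(D)$-module $h(M\ot D)$. Multiplication by $x$ shows that $L_m\subset L_{m+q}$. Considering each residue class modulo $q$, we find $m_0\ge q$ with $L_m=L_{m-q}$ for all $m>m_0$.

For each $m\le m_0$ choose finitely many homogeneous elements of $N_m$ whose images generate $L_m$. Let $N'\subset N$ be the $h(D')$-submodule generated by the images of all these elements. We show by induction on $m$ that $N_m$ maps into $N'$.

Let $a\in N_m$. Multiplying the chosen elements by elements of $h(D)$ and powers of $x$, and adding, we obtain $a'\in N_m$ that maps into $N'$ and satisfies $\sigma_m(a')=\sigma_m(a)$. By \eqref{eq:symbol}, the difference $a-a'$ comes from $N_{m-1}$, so it maps into $N'$ by induction. Hence $N=N'$ is finitely generated.
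\end{proof}

\subsection{Proof of Theorem \ref{thm:descent}}
A finite-dimensional coefficient module is filtered by degree, and the layers are shifts of $G$-modules. So the hypothesis says that $\ku$ is good. By Lemma \ref{lem:shapiro}, we must show that $S$ is good.

Write $G=G^0\rtimes\pi$ with $G^0$ infinitesimal and $\pi$ a finite group. Let $\pi'$ be a Sylow $p$-subgroup of $\pi$, and $\mathcal R$ a set of representatives for $\pi/\pi'$. Let $D_0=\bigoplus_{g\in\mathcal R}\ku e_g$ be the algebra of functions on $\pi/\pi'$, on which $\mathbb H$ acts through $\pi$. It is good by Lemma \ref{lem:finite}(i).

Choose a basis $w_1,\dots,w_n$ of $W^*$ such that $\pi'$ fixes each $w_i$ modulo the span of $w_1,\dots,w_{i-1}$. Choose a power $\ell$ of $p$ such that $f^\ell=0$ for all $f\in\mathcal O(G^0)^+$. Then $G^0$ fixes every $\ell$-th power in $S$. Inside $D_0\ot S$ define
\[
v_i=\sum_{g\in\mathcal R}e_g\ot(gw_i)^\ell,\qquad D_i=D_0[v_1,\dots,v_i].
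\]
The $v_i$ are independent polynomial variables over $D_0$, and $\mathbb H$ acts on them as follows:
\begin{itemize}[label=$\circ$]
\item $G^0$ fixes $v_i$;
\item translations change $v_i$ by elements of $D_0$;
\item $\pi$ changes $v_i$ by $D_0$-linear combinations of $v_1,\dots,v_{i-1}$.
\end{itemize}
These statements hold for points with values in any commutative algebra. Hence each $D_i$ is a coefficient algebra, and $D_{i-1}\subset D_i$ satisfies the hypothesis of Lemma \ref{lem:step}. It follows that $D_n=D_0\ot S'$ is good, where $S'=\ku[w_1^\ell,\dots,w_n^\ell]$.

Let $S_{\le j}$ be the space of polynomials of degree at most $j$ in the $w_i$. The $S'$-modules $S_{\le j}S'$ are $\mathbb H$-stable and form a finite filtration of $S$. The algebra $S$ is free over $S'$ on the monomials with all exponents less than $\ell$. So multiplication identifies the $j$-th layer with $M_j\ot S'$, where $M_j$ is the part of $S/S\,(S')^+$ of polynomial degree $j$, with trivial action of $W$. By Lemma \ref{lem:finite}(i), $D_0\ot S$ is good.

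Finally, $[\pi:\pi']$ is invertible in $\ku$. Averaging over $\pi/\pi'$ gives an equivariant $S$-linear retraction $D_0\ot S\to S$. By Lemma \ref{lem:finite}(ii), $S$ is good. \qed

\section{Triangular deformation sequences}

\begin{definition}
Let $Z$ be an augmented commutative affine $K$-module algebra that is regular at $Z^+$, and put $\Omega=Z^+/(Z^+)^2$. We define triangularity by induction on $\dim\Omega$. The algebra $Z$ is \emph{triangular} if $\Omega=0$, or if there is a nonzero $K$-submodule $W\subset Z^+$ such that $W\to\Omega$ is injective and $Z/ZW$ is triangular.
\end{definition}

The quotient $Z/ZW$ is again regular at its augmentation ideal, with cotangent space $\Omega/W$, so the definition makes sense.

If $Z$ is connected graded with $K$-stable components, then it is triangular. Indeed, take for $W$ the lowest nonzero component of $Z^+$. It meets $(Z^+)^2$ trivially, and $Z/ZW$ is again connected graded. The next result therefore contains Theorem \ref{thm:main}(ii).

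\begin{theorem}\label{thm:triangular}
Let $K$ be a finite-dimensional Hopf algebra with fgc. If $R$ admits a $K$-central deformation sequence with triangular base, then $R\rtimes K$ has Noetherian cohomology.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:formal} we may assume $p>0$. Let $G$ be as in Lemma \ref{lem:cocomm}. We claim that $B(Z)$ is $G$-Noetherian for every triangular $G$-algebra $Z$, and we argue by induction on $\dim\Omega$. If $\Omega=0$, then $B(Z)\to\ku$ is a quasi-isomorphism and the claim is \cite{FS}.

Otherwise let $W$ be as in the definition. It is a submodule of cycles in $B(Z)_1=Z^+$. The natural map $B(Z)\to B(Z/ZW)$ kills $W$. So it extends to an equivariant map of dg algebras
\[
\varphi\colon B(Z)\langle W\rangle\longrightarrow B(Z/ZW)
\]
that kills $\Gamma(W)^+$. To see that $\varphi$ is a quasi-isomorphism we may forget $G$. Choose a subspace $W'\subset Z^+$ such that $W\oplus W'\to\Omega$ is bijective, and consider
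\[
\Lambda(W')\longrightarrow\Lambda(W\oplus W')\langle W\rangle\longrightarrow B(Z)\langle W\rangle\xrightarrow{\ \varphi\ }B(Z/ZW).
\]
The first map is a quasi-isomorphism because the Koszul complex resolves $\ku$. The second is one because it is \eqref{eq:section} tensored with a semifree $\Lambda(W)$-module. The composite of all three is \eqref{eq:section} for $Z/ZW$. Hence $\varphi$ is a quasi-isomorphism.

By induction $B(Z)\langle W\rangle$ is $G$-Noetherian, and Theorem \ref{thm:descent} proves the claim.

In particular $C=\coh(B(Z)\rtimes G,\ku)$ is Noetherian. The module coinduced from $\ku$ along $B(Z)\subset B(Z)\rtimes G$ is the $G$-module $(\ku G)^*$. So
\[
\coh(B(Z),\ku)\cong\coh\bigl(B(Z)\rtimes G,(\ku G)^*\bigr)
\]
is finitely generated over $C$. We conclude by Proposition \ref{prop:reduction}.
\end{proof}

\section{Applications to Nichols algebras}\label{sec:app}

We keep the terminology of \cite[Section 6]{AJ+}. As an augmented algebra, the bosonization $R\#K$ is $R\rtimes K$.

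\subsection{Graded deformation sequences}

\begin{cor}\label{cor:boson}
Let $R$ be a finite-dimensional Hopf algebra in $\yd K$. Suppose that it admits a deformation sequence $Z\hookrightarrow Q\twoheadrightarrow R$ of augmented algebras in $\yd K$ such that $Z$ is connected graded in $\yd K$ and $c_{Z,Q}$ is the flip. Then $R\#K$ has fgc if and only if $K$ has fgc.
\end{cor}

\begin{proof}
The braiding is $K$-linear, so the sequence is $K$-central, and Theorem \ref{thm:triangular} applies. The converse is \cite[Theorem 3.2.1]{AAPW}.
\end{proof}

The typical case is $R=\toba(V)$, with $Q$ a pre-Nichols algebra of $V$ and $Z$ a graded subalgebra. The condition on $c_{Z,Q}$ then depends only on the braiding of $V$, and not on its realization.

\subsection{The restricted Jordan plane}
Let $p>2$. Let $V$ have basis $x,y$ and braiding $c(u\ot w)=g(w)\ot u$, where $g(x)=x$ and $g(y)=y+x$. By \cite{CLW},
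\[
\toba(V)=J/(x^p,y^p),\qquad J=\ku\langle x,y\rangle/(yx-xy+\tfrac12x^2).
\]
With $Z=\ku[x^p,y^p]$, this gives a deformation sequence $Z\hookrightarrow J\twoheadrightarrow\toba(V)$ \cite[Section 6.5]{AJ+}.

\begin{prop}
If $K$ has fgc, then $\toba(V)\#K$ has fgc for every realization of $V$ over $K$.
\end{prop}

\begin{proof}
The relation of $J$ spans the kernel of $V^{\ot2}\to\toba^2(V)$, so $J$ is a graded algebra in $\yd K$. The elements $x^p,y^p$ span the kernel of $J\to\toba(V)$ in degree $p$, so $Z$ is a graded subobject. For $u\in J$ of degree $m$ and $w\in J$ we have $c(u\ot w)=g^m(w)\ot u$. As $g^p=1$, the braiding $c_{Z,J}$ is the flip. Apply Corollary \ref{cor:boson}.
\end{proof}

\subsection{Nichols algebras of diagonal type}
Outside Cartan type, pre-Nichols algebras are not expected to provide deformation sequences \cite[Section 6.4]{AJ+}. For realizations by YD-pairs none is needed.

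\begin{prop}
Let $V$ be of diagonal type, realized over $K$ by YD-pairs $(g_i,\chi_i)$, with $\dim\toba(V)<\infty$. If $\toba(V)$ and $K$ have fgc, then $\toba(V)\#K$ has fgc.
\end{prop}

\begin{proof}
The $\chi_i$ generate a finite group $\Xi$ of group-like elements of $K^*$. So $K$ acts on $\toba(V)$ through its semisimple quotient $(\ku\Xi)^*$. The algebra $\coh(\toba(V),\ku)$ is finitely generated and braided commutative. Here the braiding is diagonal with roots of unity as entries, so this algebra is Noetherian \cite[Section 3.1]{AAPW}. Apply Proposition \ref{prop:ss}.
\end{proof}

In characteristic zero, the hypothesis on $\toba(V)$ is verified in \cite{AAPW} for the parametric families, including those of Cartan and super type.

\subsection{Commutative graded Hopf algebras}
In the last application the deformation sequence is constructed from $R$.

\begin{prop}
Let $R$ be a finite-dimensional commutative connected graded Hopf algebra in $\yd K$ whose braiding is the flip. If $K$ has fgc, then $R\#K$ has fgc.
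\end{prop}

\begin{proof}
As in Lemma \ref{lem:cocomm}, $K$ acts on $R$ through a finite group scheme $G$, which acts by graded Hopf algebra automorphisms. The coproduct of $R$ induces one on $Q=\Sym(R^+)$, and multiplication gives a $G$-equivariant surjection $Q\to R$ of graded Hopf algebras. Thus $N=\Spec R$ is a finite subgroup scheme of the smooth affine group $U=\Spec Q$.

The quotient $U/N$ is smooth and affine, and $U\to U/N$ is finite and flat with fiber $N$ over the base point. Its coordinate ring $Z=Q^{\operatorname{co}R}$ is connected graded and $G$-stable. So $Z\hookrightarrow Q\twoheadrightarrow R$ is a $K$-central deformation sequence, and Theorem \ref{thm:triangular} applies.
\end{proof}

\end{document}
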